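\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{One can walk to infinity on the square-free numbers by inserting one digit at a time, in every base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square-free walk is a sequence of square-free integers in which each term is obtained by adding one digit somewhere in the previous term. Miller, Peng, Popescu, Siktar and Wattanawanichkul asked whether such a walk can be infinite, and supported a positive answer with stochastic models.

We prove that it can. In base ten, all the digits can be added on the left, so there are infinitely many left-truncatable square-free numbers with no digit $0$. In every base $b\ge2$, almost every square-free number is the first term of an infinite walk. The first result follows from a counting argument, and the second from a random process in which rejected digits are inserted later.

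The strongest form of their conjecture asks for a decimal walk in which all the digits are added on the right. We do not settle this form, but we prove it when the single square $4$ is allowed as a divisor.
\end{abstract}

\section{Introduction}
A positive integer is \emph{square-free} if it is not divisible by the square of a prime. A \emph{walk} in base $b$ is a sequence of square-free integers, each obtained by inserting one digit (not a leading zero) in the base $b$ expansion of the previous one. For instance, $7$, $17$, $317$, $3107$ is a walk in base ten.

The analogous notion for primes is classical. In base ten, only finitely many primes can be reached from a one-digit prime by adding digits on the right, or by adding nonzero digits on the left \cite{AG}. Miller, Peng, Popescu, Siktar and Wattanawanichkul \cite{MPPSW} discuss the conjecture that one can walk to infinity on the primes by adding one digit somewhere at each step, and they raise the same question for the square-free numbers. They expect a positive answer, even with all the digits added on the right. In their stochastic model, most starting points lead to an infinite walk.

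The positive density of the square-free numbers is not enough to conclude. Indeed, a positive proportion of them are \emph{dead ends}: they have no square-free extension on the right. This goes back to Mirsky \cite{Mirsky} and was rediscovered by Chen \textit{et al.}~\cite{Chen}, who record the conjecture for the right end as open. As far as we know, no infinite walk was known to exist in base ten, whatever the positions of the new digits. We show that there is one that only uses the left end.

\begin{theorem}\label{thmleft}
There is an infinite walk in base ten that starts from a one-digit number and adds a nonzero digit on the left at each step. Moreover, for all $n\ge2$, at least $5^n$ numbers with $n$ nonzero digits have only square-free suffixes.
\end{theorem}

The proof uses the counting argument of Rosenfeld \cite{RosCount} (see also Wanless and Wood \cite{WW}). We use the weighted form from \cite{RosGame}, which builds on work of Kolpakov \cite{Kolpakov} and Shur \cite{Shur}. Related criteria were given by J.~S.~Miller \cite{JMiller} and by Rosenfeld and Shen \cite{RS}. We treat the primes $2$, $3$ and $5$ directly. For a larger prime $p$, a multiple of $p^2$ is determined by its digits outside of a block of length about $\log_{10}p^2$. This observation is standard in the study of square-free numbers with restricted digits (see \cite{FK,EMS}).

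This count leaves no room in small bases. With a different argument, in which digits may be inserted anywhere, we reach every base and almost every starting point.

\begin{theorem}\label{thmall}
Let $b\ge2$ and $A>0$. Among the square-free integers with $n$ digits in base $b$, all but $O_{b,A}(b^n/n^A)$ are the first term of an infinite walk. In particular, there is an infinite walk in every base.
\end{theorem}

Because of the dead ends, Theorem \ref{thmall} would be false if digits could only be added on the right. We are not able to prove the conjecture of \cite{MPPSW} for the right end, but we miss it by only one square.

\begin{theorem}\label{thmright}
There is an infinite sequence of positive integers $x_1,x_2,\ldots$ such that, for all $n$, we have $x_{n+1}-10x_n\in\{0,\ldots,9\}$ and no square other than $1$ and $4$ divides $x_n$.
\end{theorem}

Theorem \ref{thmleft} is proved in Section \ref{secleft} and Theorem \ref{thmall} in Section \ref{secall}. Each proof needs one numerical inequality, and both inequalities are checked by hand in Section \ref{secverif}. Section \ref{secright} contains the proof of Theorem \ref{thmright} and the questions that remain. The letters $p$ and $\ell$ always denote primes, and $[n]=\{1,\ldots,n\}$.

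\section{In base ten the digits can be added on the left}\label{secleft}
We record the digits in the order in which they are added. For a word $w=d_1\cdots d_n$ over $\{0,\ldots,9\}$, the number obtained by adding them on the left, respectively on the right, is
$$\lambda(w)=\sum_{i=1}^n d_i10^{i-1},\qquad \rho(w)=\sum_{i=1}^n d_i10^{n-i}.$$
Since the same count is needed in Section \ref{secright}, we let $N$ be either $\lambda$ or $\rho$.

For $p\ge11$, let $k(p)\ge2$ be the integer $k$ such that $10^k<p^2<10^{k+1}$. The \emph{cost} of $p$ is
$$c(p)=5^{-k(p)}\min\left(5,\left\lceil\frac{10^{k(p)+1}}{p^2}\right\rceil\right).$$

\begin{lemma}\label{lemcost}
We have $\sum_{p\ge11}c(p)<1.83$.
\end{lemma}

This is verified in Section \ref{secverif}.

Let $\G$ be a set of words that contains the empty word and is closed under taking prefixes, and such that $N(w)>0$ for every non-empty $w\in\G$. In the applications, $\G$ takes care of the primes $2$, $3$ and $5$. Each $w\in\G$ has a \emph{weight} $C_w\in[1,\gamma]$, and $\widehat{S}=\sum_{w\in S}C_w$ is the weight of a set $S\subseteq\G$. Let $S_n$ be the set of words of length $n$ in $\G$ that have no non-empty prefix $u$ with $p^2\mid N(u)$ for some $p\ge7$.

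\begin{lemma}\label{lemcount}
Suppose that $\alpha$ and $a$ satisfy the following conditions.
\begin{enumerate}[(i)]
\item $|S_2|\ge25$ and $|S_2|\ge5|S_1|$.
\item For every $w\in\G$ of length at least $2$, the words $wd\in\G$, where $d$ is a digit, have total weight at least $\alpha C_w$.
\item For every non-empty $u\in\G$, at most $a$ words $v$ of length $2$ satisfy $uv\in\G$ and $49\mid N(uv)$.
\item $\alpha-\gamma\,(a/5+1.83)\ge5$.
\end{enumerate}
Then $\widehat{S_{n+1}}\ge5\widehat{S_n}$ for all $n\ge2$.
\end{lemma}
\begin{proof}
Let $n\ge2$ and assume the inequality for all smaller indices that are at least $2$. The weights are at least $1$, so this assumption and (i) give
\begin{equation}\label{eqIH}
|S_{n-i}|\le5^{-i}\,\widehat{S_n}\qquad\text{for }0\le i\le n.
\end{equation}
Let $G$ be the set of words $wd\in\G$ with $w\in S_n$ and $d$ a digit. By (ii), $\widehat{G}\ge\alpha\widehat{S_n}$. Let $F_p$ be the set of words $w\in G$ such that $p^2\mid N(w)$. Then $S_{n+1}=G\setminus\bigcup_{p\ge7}F_p$, and so
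\begin{equation}\label{eqsplit}
\widehat{S_{n+1}}\ge\alpha\widehat{S_n}-\gamma\sum_{p\ge7}|F_p|.
\end{equation}

\paragraph{Case $p=7$.} A word of $F_7$ has its prefix of length $n-1$ in $S_{n-1}$. By (iii) and \eqref{eqIH}, $|F_7|\le a|S_{n-1}|\le(a/5)\widehat{S_n}$.

\paragraph{Case $p\ge11$.} Let $k=k(p)$. If $F_p$ is not empty, then $10^k<p^2<10^{n+1}$, so $k\le n$. Let $m\in\{k,k+1\}$ and write a word of $F_p$ as $uv$ with $|v|=m$. Then $u\in S_{n+1-m}$, and $N(uv)$ equals $N(u)+10^{|u|}N(v)$ or $10^mN(u)+N(v)$, depending on the choice of $N$. In both cases $u$ determines $N(v)$ modulo $p^2$. The integer $N(v)$ lies in $[0,10^m)$ and determines $v$. Hence
$$|F_p|\le\left\lceil\frac{10^m}{p^2}\right\rceil|S_{n+1-m}|\le\left\lceil\frac{10^m}{p^2}\right\rceil5^{1-m}\,\widehat{S_n}.$$
The better of the two choices of $m$ gives $|F_p|\le c(p)\widehat{S_n}$.

\medskip
With these bounds, \eqref{eqsplit} and Lemma \ref{lemcost} yield
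$$\widehat{S_{n+1}}\ge\bigl(\alpha-\gamma\,(a/5+1.83)\bigr)\widehat{S_n},$$
and (iv) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmleft}]
Take $N=\lambda$. Let $\G$ be the set of words over $\{1,\ldots,9\}$ such that, for every non-empty prefix $u$, the number $\lambda(u)$ is odd and divisible by neither $9$ nor $25$. All the weights are $1$, so $\gamma=1$.

We have $S_1=\{1,3,5,7\}$. Among the $36$ two-digit numbers that end with one of these digits, only $25$, $27$, $45$, $63$, $75$ and $81$ are not square-free. So $|S_2|=30$ and (i) holds.

If $|w|\ge2$, adding a digit on the left of $\lambda(w)$ does not change its residue modulo $100$, and exactly one of the nine digits produces a multiple of $9$. So (ii) holds with $\alpha=8$. As in the proof of Lemma \ref{lemcount}, (iii) holds with $a=\lceil100/49\rceil=3$. Finally, (iv) reads $8-2.43\ge5$.

It follows that $|S_n|\ge5^n$ for all $n\ge2$. For $w\in S_n$, all the suffixes of the number $\lambda(w)$ are square-free. The sets $S_n$ are the levels of an infinite, finitely branching tree, and K\H{o}nig's lemma provides an infinite walk.
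\end{proof}

\section{In every base almost every square-free number starts an infinite walk}\label{secall}
A natural attempt is to insert random digits at random positions and to discard those that create a square divisor. However, each rejection biases the current number, and we cannot control the accumulated bias. Instead, we put a rejected digit in a queue and insert it later. We will see that the queue empties frequently. Whenever it is empty, the current number is the one that we would have obtained without any rejection.

For $j\in\{1,2,3\}$, let $q_j=\prod_p(1-j/p^2)$. The queue tends to shrink because of the following inequality, which is verified in Section \ref{secverif}.

\begin{lemma}\label{lemdrift}
We have $q_1+q_2+q_3>1$.
\end{lemma}

Fix $b\ge2$. A \emph{frame} consists of a nonzero leading digit and of two final digits, where the number formed by the two final digits is not divisible by $p^2$ for any $p\mid b$. Every square-free number with at least three digits has a frame, and a number with a frame is never divisible by $p^2$ for $p\mid b$. We fix a frame and only insert digits inside it.

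Let $D=\{0,1\}$ if $b=2$, and $D=\{1,\ldots,b-1\}$ otherwise. This set contains two consecutive digits, and $|D|\ge b^{5/8}$. Fix an integer $n_0$. Each integer $i\ge1$, called a \emph{token}, receives a position $U_i$ and a digit $d_i$, all chosen independently. The position $U_i$ is uniform in $[0,1]$. The digit $d_i$ is uniform in $\{0,\ldots,b-1\}$ if $i\le n_0$, and uniform in $D$ if $i>n_0$.

For a finite set $I$ of tokens, let $x(I)$ be the number obtained by writing the digits $d_i$, $i\in I$, inside the frame in increasing order of $U_i$. Thus $x([n_0])$ is uniform among the numbers with $n_0+3$ digits and the given frame. Adding a token to $I$ inserts a digit in $x(I)$.

We say that $n$ is \emph{passable} if there are an integer $m>n$ and an ordering $i_1,\ldots,i_{m-n}$ of $\{n+1,\ldots,m\}$ such that $x([n]\cup\{i_1,\ldots,i_j\})$ is square-free for all $1\le j\le m-n$.

\begin{lemma}\label{lempass}
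Let $r\ge1$ be an integer. For all $n\ge n_0$, the probability that $n$ is not passable is $O(n^{-r})$, where the implied constant only depends on $b$ and $r$.
\end{lemma}

We first need the equidistribution of a long block of random digits. Estimates of this kind are well known (see \cite{EMS}), and we include the short proof.

\begin{lemma}\label{lemequi}
There is a constant $\eta=\eta(b)>0$ with the following property. Let $Q>1$ be coprime to $b$, and let $m=\lceil\log_bQ\rceil+1$. Let $W=\sum_{i=0}^{L-1}e_ib^i$, where the $e_i$ are independent and each is uniform in $D$ or in $\{0,\ldots,b-1\}$. Then, for every integer $v$,
$$\bigl|\,Q\,\Prob(W\equiv v \bmod Q)-1\,\bigr|\le Q(1-\eta)^{\lfloor L/m\rfloor}.$$
\end{lemma}
\begin{proof}
Write $\mathrm{e}(y)=\exp(2\pi\mathrm{i}y)$, and let $\|y\|$ be the distance from $y$ to the nearest integer. Each $e_i$ takes two consecutive values with the same probability, which is at least $1/b$. So $|\E\,\mathrm{e}(ye_i)|\le1-\eta$ whenever $\|y\|\ge1/(2b)$, with $\eta=(2-2\cos(\pi/(2b)))/b$.

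Let $h\not\equiv0\pmod Q$. Then $\|hb^i/Q\|\ge1/Q$ for all $i$. Moreover, $\|by\|=b\|y\|$ whenever $\|y\|<1/(2b)$. Hence any $m$ consecutive values of $i$ include one with $\|hb^i/Q\|\ge1/(2b)$. This gives $|\E\,\mathrm{e}(hW/Q)|\le(1-\eta)^{\lfloor L/m\rfloor}$, and the lemma follows by Fourier inversion modulo $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lempass}]
Let $X$ be a random variable in $\{0,1,2,3\}$ with $\Prob(X\ge j)=q_j$ for $j=1,2,3$. By Lemma \ref{lemdrift}, $\E X>1$. So there is $z\in(0,1)$ such that $\theta=\E z^{X-1}<1$. Choose $P>b$ large enough and $\varepsilon>0$ small enough that
$$\kappa=(1+\varepsilon)\Bigl(\theta+\frac3z\sum_{p>P}\frac1{p^2}\Bigr)<1.$$
We may assume that $n$ is large in terms of $b$ and $r$. Set
$$T=\left\lceil\frac{r\ln n}{\ln(1/\kappa)}\right\rceil,\qquad R=(2^Tn^r)^4,\qquad L=\lceil(\ln n)^5\rceil.$$
A prime $p\nmid b$ is \emph{small} if $p\le P$, \emph{medium} if $P<p\le R$, and \emph{large} if $p>R$.

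\paragraph{The process.} We build sets $[n]=J_0\subseteq J_1\subseteq\cdots\subseteq J_T$ with $J_t\subseteq[n+t]$. At the start of round $t$, the \emph{queue} is $[n+t-1]\setminus J_{t-1}$. The \emph{list} of the round consists of the token $n+t$, followed by the two smallest tokens of the queue (or by the whole queue if it has fewer than two tokens). We add the tokens of the list to $J_{t-1}$ one at a time, and we stop just before the first one that would produce a number that is not square-free. The resulting set is $J_t$. If we stop, let $X_t$ be the number of tokens added. If we add the whole list, let $X_t=3$.

Let $w_t=n+t-|J_t|$. If $w_t=0$ for some $t\ge1$, then $n$ is passable. If $w_t>0$, then either round $t$ stopped or it added three tokens, so $w_t=w_{t-1}+1-X_t$. It is therefore enough to prove that
\begin{equation}\label{eqgoal}
\Prob(X_1+\cdots+X_T<T)=O(n^{-r}).
\end{equation}

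\paragraph{Crowded rounds.} The tokens of $[n]$, sorted by position, define $n+1$ gaps numbered from $0$ to $n$. Let $g_t$ be the gap that contains $U_{n+t}$. Round $t$ is \emph{free} if $L\le g_t\le n-L$ and $|g_t-g_s|\ge2L$ for all $s<t$. Otherwise it is \emph{crowded}.

Given the relative order of $U_1,\ldots,U_{n+t-1}$, the position $U_{n+t}$ is equally likely to lie in each of the $n+t$ intervals that they define. At most $4LT$ gaps make round $t$ crowded, and these gaps contain at most $4LT+T\le5LT$ of the intervals. So the probability that more than $r$ rounds are crowded is at most $(5LT^2/n)^{r+1}=O(n^{-r})$.

From now on we fix the positions $U_1,\ldots,U_{n+T}$, and we assume that at most $r$ rounds are crowded. Only the digits remain random. The \emph{block} of a free round $t$ consists of the $L$ tokens of $[n]$ just before the gap $g_t$ and the $L$ tokens of $[n]$ just after it. The blocks are pairwise disjoint, and none of $U_{n+1},\ldots,U_{n+t-1}$ lies between two tokens of the block of round $t$.

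\paragraph{Large primes.} Let $[n]\subseteq I\subseteq[n+T]$, let $p$ be large, and let $m=\lfloor\log_bp^2\rfloor-3\ge0$. If $p^2$ can divide $x(I)$, then $p^2<b^{|I|+3}$ and so $m\le|I|$. Once the other digits are fixed, at most one choice of the digits of the last $m$ tokens of $I$ makes $x(I)$ a multiple of $p^2$. Hence
$$\Prob(p^2\mid x(I))\le|D|^{-m}\le b^3p^{-5/4}.$$
Let $\mathcal{L}$ be the event that one of these $2^T$ numbers $x(I)$ is divisible by the square of a large prime. Then
\begin{equation}\label{eqlarge}
\Prob(\mathcal{L})\le2^T\cdot4b^3R^{-1/4}=4b^3n^{-r}.
\end{equation}

\paragraph{Records.} The product of the medium primes is too large for Lemma \ref{lemequi}, but only $T$ of them can stop a round. We therefore sum over all the ways in which they can do so.

A \emph{record} is a sequence $\sigma=(\sigma_1,\ldots,\sigma_T)$. For a crowded round, $\sigma_t\in\{0,1,2,3\}$. For a free round, $\sigma_t$ is either the symbol $*$, or a pair $(j,p)$ with $j\in\{1,2,3\}$ and $p$ medium. Each record defines a \emph{$\sigma$-process} and random variables $Y^\sigma_1,\ldots,Y^\sigma_T$. The $\sigma$-process starts from $[n]$ and forms its queues and lists as above, but round $t$ follows these rules.
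\begin{itemize}
\item If round $t$ is crowded, we add the first $\sigma_t$ tokens of the list (all of them if there are fewer). We set $Y^\sigma_t=1/z$.
\item If $\sigma_t=*$, we proceed as in the original process, except that we only test divisibility by the squares of the small primes. This defines $X^\sigma_t\in\{0,1,2,3\}$, and we set $Y^\sigma_t=z^{X^\sigma_t-1}$.
\item If $\sigma_t=(j,p)$, we add the first $j-1$ tokens of the list (all of them if there are fewer). We set $Y^\sigma_t=1/z$ if the list has a $j$th token and adding it as well would produce a multiple of $p^2$. Otherwise we set $Y^\sigma_t=0$.
\end{itemize}

Suppose that $\mathcal{L}$ does not occur. We read a record from the original process as follows. For a crowded round, take $\sigma_t=X_t$. For a free round that does not stop, or that stops at a number divisible by the square of a small prime, take $\sigma_t=*$. Any other free round stops at some $j$th token because of some medium prime $p$, and we take $\sigma_t=(j,p)$.

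For this record, the $\sigma$-process coincides with the original one, and $Y^\sigma_t\ge z^{X_t-1}$ for all $t$. If moreover $X_1+\cdots+X_T<T$, then $\prod_tY^\sigma_t\ge1$. Consequently
\begin{equation}\label{eqrecords}
\Prob(X_1+\cdots+X_T<T)\le\Prob(\mathcal{L})+\sum_\sigma\E\prod_{t=1}^TY^\sigma_t.
\end{equation}

\paragraph{The contribution of one record.} Fix $\sigma$. Let $Q$ be the product of the squares of the small primes and of the distinct medium primes that occur in $\sigma$. Then $Q$ is coprime to $b$, and $\ln Q=O(1)+O(T\ln R)=O((\ln n)^2)$. So the error term of Lemma \ref{lemequi} tends to $0$ as $n\to\infty$, uniformly in $\sigma$.

For a free round $s$, let $v_s$ be the residue modulo $Q$ of the $2L$-digit number written by its block. For $0\le t\le T$, let $\F_t$ be the information given by
\begin{itemize}
\item the residues $v_s$ of the free rounds $s>t$, and
\item the digits of the tokens of $[n+t]$ that lie in none of the blocks of these rounds.
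\end{itemize}
This is an increasing sequence of $\sigma$-algebras. If $[n]\subseteq I\subseteq[n+t]$, the block of every free round $s>t$ occupies consecutive places in $x(I)$. Hence $\F_t$ determines $x(I)$ modulo $Q$. It follows that $\F_t$ determines the first $t$ rounds of the $\sigma$-process, the variables $Y^\sigma_1,\ldots,Y^\sigma_t$, and the list of round $t+1$.

Let $t$ be a free round. Let $W$ and $W'$ be the numbers written by the left and right halves of its block, and put
$$V=(b-1)W+d_{n+t}.$$
We claim that, for every integer $v$,
\begin{equation}\label{eqV}
\Prob(V\equiv v\bmod Q\mid\F_{t-1})\le\frac{1+\varepsilon}{Q}.
\end{equation}
Indeed, the only information that $\F_{t-1}$ contains about $(W,W',d_{n+t})$ is the residue $v_t$ of $Wb^L+W'$. By Lemma \ref{lemequi}, each pair of residues of $(W,W')$ has probability $(1+o(1))Q^{-2}$. So, given $v_t$, each residue of $W$ has probability at most $(1+\varepsilon)/Q$. It remains to see that $V$ would be uniform modulo $Q$ if $W$ were. This is clear for $b=2$. For $b\ge3$, it holds because $(b-1)w+d$ takes each value of $[(b-1)Q]$ exactly once as $w$ ranges over $\{0,\ldots,Q-1\}$ and $d$ ranges over $D$.

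Now let $[n]\subseteq J\subseteq[n+t-1]$. The token $n+t$ is inserted in $x(J)$ in the middle of the block of round $t$. Let $f$ be the number of digits to the right of this point, and let $H$ be the number formed by the digits to the left of the block. Then
$$x(J\cup\{n+t\})=x(J)+b^f\bigl((b-1)(Hb^L+W)+d_{n+t}\bigr).$$
The residues of $x(J)$ and $H$ modulo $Q$ are determined by $\F_{t-1}$. Therefore
\begin{equation}\label{eqaffine}
x(J\cup\{n+t\})\equiv c_J+b^fV\pmod Q,
\end{equation}
where $c_J$ is determined by $\F_{t-1}$ and $b^f$ is invertible modulo $Q$.

Since the list starts with $n+t$, each number examined in round $t$ has the form \eqref{eqaffine}, with $J$ determined by $\F_{t-1}$. So for each prime $p\mid Q$, such a number is divisible by $p^2$ for exactly one residue of $V$ modulo $p^2$. If $\sigma_t=(j,p)$, then \eqref{eqV} gives
$$\E(Y^\sigma_t\mid\F_{t-1})\le\frac{1+\varepsilon}{zp^2}.$$
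Suppose that $\sigma_t=*$. For $X^\sigma_t\ge j$ to hold, it suffices that $V$ avoids at most $j$ given residues modulo $\ell^2$ for each small prime $\ell$. If $V$ were uniform modulo $Q$, this would have probability at least $q_j=\Prob(X\ge j)$, by the Chinese remainder theorem. As $z^{y-1}$ decreases with $y$, \eqref{eqV} gives
$$\E(Y^\sigma_t\mid\F_{t-1})\le(1+\varepsilon)\,\E z^{X-1}=(1+\varepsilon)\theta.$$

\paragraph{Summing over the records.} By successive conditioning, $\E\prod_tY^\sigma_t$ is at most a product of $T$ factors. The $t$th factor is $1/z$, $(1+\varepsilon)/(zp^2)$ or $(1+\varepsilon)\theta$, and it only depends on $\sigma_t$. Summing this factor over the values of $\sigma_t$ gives $4/z$ for a crowded round and at most $\kappa$ for a free round. There are at most $r$ crowded rounds, so
$$\sum_\sigma\E\prod_{t=1}^TY^\sigma_t\le\left(\frac4{z\kappa}\right)^r\kappa^T=O(n^{-r}).$$
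Together with \eqref{eqlarge} and \eqref{eqrecords}, this proves \eqref{eqgoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}]
Take an integer $r\ge A+1$. By Lemma \ref{lempass}, with probability $1-O(n_0^{1-r})$ every $n\ge n_0$ is passable. Suppose that this holds and that $x([n_0])$ is square-free. Then we can walk from $x([n_0])$ to $x([n_1])$ for some $n_1>n_0$, then to $x([n_2])$ for some $n_2>n_1$, and so on forever.

Recall that $x([n_0])$ is uniform among the $b^{n_0}$ numbers with $n_0+3$ digits and the given frame. So only $O(b^{n_0}n_0^{-A})$ of these numbers are square-free and start no infinite walk. There are fewer than $b^3$ frames, which gives the stated bound. The last assertion follows because a positive proportion of the integers with $n$ digits are square-free.
\end{proof}

\section{Verifying Lemma \ref{lemcost} and Lemma \ref{lemdrift}}\label{secverif}
\begin{proof}[Proof of Lemma \ref{lemcost}]
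Let $\pi$ be the prime counting function and let $y_k=10^{(k+1)/2}$. The primes with $k(p)=k$ are those in $(y_{k-1},y_k)$. For such a prime, $5^kc(p)$ equals $2$ plus the number of $j\in\{2,3,4\}$ such that $p<y_k/\sqrt j$. Their total cost is thus $M_k/5^k$, where
$$M_k=2\pi(y_k)+\pi(y_k/\sqrt2)+\pi(y_k/\sqrt3)+\pi(y_k/2)-5\pi(y_{k-1}).$$
A table of the primes below $10^4$ gives the following values.
$$\begin{array}{c|rrrrr|r}
k&\pi(y_{k-1})&\pi(y_k/2)&\pi(y_k/\sqrt3)&\pi(y_k/\sqrt2)&\pi(y_k)&M_k\\\hline
2&4&6&7&8&11&23\\
3&11&15&16&19&25&45\\
4&25&37&42&48&65&132\\
5&65&95&106&126&168&338\\
6&168&249&281&331&446&913\\
7&446&669&757&908&1229&2562
\end{array}$$
Hence $\sum_{k=2}^7M_k/5^k=1.6905856$.

Rosser and Schoenfeld \cite{RoS} proved that $\pi(y)<1.25506\,y/\ln y$ for all $y>1$. For $k\ge8$, this gives $M_k\le5\pi(y_k)\le5y_k/8$. Therefore
$$\sum_{k\ge8}\frac{M_k}{5^k}\le\frac{10^{9/2}}{8\cdot5^7}\cdot\frac1{1-\sqrt{10}/5}<0.138,$$
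and the total is less than $1.83$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemdrift}]
For $j=1,2,3$, the product $\prod_{p\le13}(1-j/p^2)$ is larger than $0.618$, $0.333$ and $0.131$ respectively. For the other primes, we have
$$\sum_{p\ge17}\frac1{p^2}\le\sum_{\substack{m\ge17\\m\text{ odd}}}\frac12\left(\frac1{m-1}-\frac1{m+1}\right)=\frac1{32},$$
so $\prod_{p\ge17}(1-j/p^2)\ge1-j/32$. Hence
$$q_1+q_2+q_3\ge\frac{31\cdot0.618+30\cdot0.333+29\cdot0.131}{32}>1.02,$$
as required.
\end{proof}

\section{The digits can be added on the right if the square 4 is allowed}\label{secright}
When digits are added on the right, divisibility by $2$ and $5$ has to be checked at every step. Constant weights are then no longer enough in Lemma \ref{lemcount}.

\begin{proof}[Proof of Theorem \ref{thmright}]
Take $N=\rho$. Let $\G$ be the set of words such that, for every non-empty prefix $u$, the number $\rho(u)$ is divisible by none of $9$, $16$ and $25$. In particular, no word of $\G$ starts with $0$. A word $w$ is \emph{light} if $\rho(w)\equiv0$ or $2\pmod5$, and \emph{heavy} otherwise. Light words have weight $1$ and heavy words have weight $\gamma=17/15$.

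We have $S_1=\{1,\ldots,8\}$. At most $8+5+3+1$ of the numbers from $10$ to $89$ are divisible by $9$, $16$, $25$ or $49$. So $|S_2|\ge63$ and (i) holds.

Let $w\in\G$ be non-empty and let $x=\rho(w)$. Four of the ten words $wd$ are light, so these ten words would have total weight $6\gamma+4$. Among the numbers $10x,\ldots,10x+9$, at most one is a multiple of $16$. Exactly one is a multiple of $9$, because $9\nmid x$. There is a multiple of $25$ only if $w$ is light, and in that case it is unique and corresponds to a light word. The extensions of $w$ in $\G$ thus have total weight at least
$$4\gamma+4=\frac{128}{17}\,\gamma\quad\text{if $w$ is heavy},\qquad4\gamma+3=\frac{113}{15}>\frac{128}{17}\quad\text{if $w$ is light}.$$
So (ii) holds with $\alpha=128/17$.

An interval $[100y,100y+99]$ contains at most three multiples of $49$. If it contains three, then one of them is $100y$ or $100y+50$, which is divisible by $25$. So (iii) holds with $a=2$. Finally,
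$$\frac{128}{17}-\frac{17}{15}\cdot2.23>5.002,$$
which gives (iv).

By Lemma \ref{lemcount}, no $S_n$ is empty. By K\H{o}nig's lemma, there is an infinite word whose prefix of length $n$ lies in $S_n$ for all $n$. Let $x_n$ be the image of this prefix under $\rho$. It is divisible neither by $16$ nor by the square of an odd prime, so its square divisors belong to $\{1,4\}$.
\end{proof}

The conjecture of \cite{MPPSW} for the right end amounts to replacing $16$ by $4$ in this proof. Even with $\gamma=1$ and $a=2$, condition (iv) requires $\alpha\ge7.23$. A rough estimate suggests that only about $6.6$ digits per step avoid the multiples of $4$, $9$ and $25$, so a better choice of weights should not be enough. The loss comes from the bound on $F_p$, where we act as if every multiple of $p^2$ in a short interval had survived all the previous steps. One could include more primes in $\G$ with the help of a computer, or try to prove that the surviving numbers are well distributed modulo $p^2$. We leave this case open.

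It would also be interesting to know whether the exceptional set in Theorem \ref{thmall} is finite, and whether, in base $2$, there is an infinite walk in which every digit is inserted within a bounded distance of the right end.

\begin{thebibliography}{99}
\bibitem{AG} I.~O. Angell and H.~J. Godwin. On truncatable primes. \emph{Math. Comp.} 31 (1977), 265--267.
\bibitem{Chen} E.~Chen \textit{et al.} Dead ends in square-free digit walks. arXiv:2602.05095, 2026.
\bibitem{EMS} P.~Erd\H{o}s, C.~Mauduit and A.~S\'ark\"ozy. On arithmetic properties of integers with missing digits I: Distribution in residue classes. \emph{J. Number Theory} 70 (1998), 99--120.
\bibitem{FK} M.~Filaseta and S.~Konyagin. Squarefree values of polynomials all of whose coefficients are $0$ and $1$. \emph{Acta Arith.} 74 (1996), 191--205.
\bibitem{Kolpakov} R.~Kolpakov. Efficient lower bounds on the number of repetition-free words. \emph{J. Integer Seq.} 10 (2007), Article 07.3.2.
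\bibitem{JMiller} J.~S. Miller. Two notes on subshifts. \emph{Proc. Amer. Math. Soc.} 140 (2012), 1617--1622.
\bibitem{MPPSW} S.~J. Miller, F.~Peng, T.~Popescu, J.~M. Siktar and N.~Wattanawanichkul. Walking to infinity along some number theory sequences. \emph{Integers} 24 (2024), \#A78. arXiv:2010.14932.
\bibitem{Mirsky} L.~Mirsky. Note on an asymptotic formula connected with $r$-free integers. \emph{Quart. J. Math. Oxford} 18 (1947), 178--182.
\bibitem{RosCount} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27(3) (2020), P3.43.
\bibitem{RosGame} M.~Rosenfeld. Ann wins the nonrepetitive game over four letters and the erase-repetition game over six letters. arXiv:2107.14022, 2021.
\bibitem{RS} M.~Rosenfeld and A.~Shen. Local obstructions in sequences revisited. arXiv:2503.20529, 2025.
\bibitem{RoS} J.~B. Rosser and L.~Schoenfeld. Approximate formulas for some functions of prime numbers. \emph{Illinois J. Math.} 6 (1962), 64--94.
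\bibitem{Shur} A.~M. Shur. Two-sided bounds for the growth rates of power-free languages. In \emph{Developments in Language Theory}, LNCS 5583 (2009), 466--477.
\bibitem{WW} I.~M. Wanless and D.~R. Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.} 36 (2022), 1663--1677.
\end{thebibliography}

\end{document}
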